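\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\til}{\widetilde}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\xx}{\mathbf{x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Optimal decay for the X-ray transform]{Optimal Decay for the X-Ray Transform in Asymptotically Conic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Guillarmou, Lassas and Tzou proved solenoidal injectivity of the geodesic X-ray transform on a class of asymptotically conic $n$-manifolds, for tensors decaying like $r^{-k}$ with $k>n/2+1$. We extend their theorem to all $k>1$, which is the whole range where the transform is defined. For $n\geq 3$ no bound on derivatives is needed, and the result follows from a support theorem at infinity with a sharp assumption on the link of the cone. The main tool is a weighted energy identity on the bundle of orthonormal two-frames.
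\end{abstract}
\maketitle

\section{Introduction}

A smooth function on $\R^n$ of size $\mc{O}(|x|^{-k})$ can be integrated along lines as soon as $k>1$, and it is then determined by these integrals. To see this, one restricts it to an affine plane, where it is square integrable. An energy method carried out in $L^2(\R^n)$ only applies when $k>n/2$. On a curved space there are in general no planes to restrict to. Our aim is to show that the threshold $k>1$ nevertheless persists on manifolds with conic ends.

Let $M$ be the interior of a compact connected manifold $\overline M$ of dimension $n\geq 2$ with boundary $Y$. A metric $g$ on $M$ is \emph{asymptotically conic} if, in a collar of $Y$,
\[
g=\frac{d\rho^2}{\rho^4}+\frac{h_\rho}{\rho^2}=dr^2+r^2h_{1/r},\qquad r=1/\rho,
\]
where $h_\rho$ is a family of metrics on $Y$, smooth down to $\rho=0$. We call $(Y,h_0)$ the \emph{link}. We view a symmetric $m$-tensor $f$ as a function $f(x,v)$ on $TM$ which is a homogeneous polynomial of degree $m$ in $v$. The symmetrized covariant derivative $D$ is then the geodesic vector field $X$. For a unit speed geodesic $\gamma$ tending to infinity in both directions, set
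\[
I_mf(\gamma)=\int_\R f(\gamma(t),\dot\gamma(t))\,dt .
\]
This vanishes if $f=Da$ and $|a|_g\to0$ at infinity. Tensors of order $-1$ are zero by convention. We say that $f$ is \emph{conormal of order $k$} if $|\nabla^jf|_g=\mc{O}(r^{-k-j})$ as $r\to\infty$ for all $j$. This holds for the elements of $\rho^kC^\infty(\overline M;S^m({}^{\rm sc}T^*\overline M))$, that is, the tensors whose components in the frame $dr,r\,dy_i$ belong to $\rho^kC^\infty(\overline M)$.

\begin{theorem}\label{main}
Let $(M,g)$ be an asymptotically conic manifold without conjugate points, whose trapped set is empty or hyperbolic, and let $k>1$. Let $f$ be a smooth symmetric $m$-tensor on $M$ with $|f|_g=\mc{O}(\rho^k)$ and $I_mf=0$. If $n=2$, suppose that $f$ is conormal of order $k$. Then:\\
i) If $m=0$, then $f=0$.\\
ii) If $m=1$, then $f=da$ for a smooth function $a=\mc{O}(\rho^{k-1})$.\\
iii) If $m\geq2$ and $g$ has non-positive sectional curvature, then $f=Da$ for a smooth symmetric $(m-1)$-tensor with $|a|_g=\mc{O}(\rho^{k-1})$.\\
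If $f\in\rho^kC^\infty(\overline M;S^m({}^{\rm sc}T^*\overline M))$, then $a\in\rho^{k-1}C^\infty(\overline M;S^{m-1}({}^{\rm sc}T^*\overline M))$.
\end{theorem}

Guillarmou, Lassas and Tzou \cite[Theorem 1.1]{GLT} proved i)--iii) for $f\in\rho^kC^\infty$ with $k>n/2+1$, when $g$ is non-trapping or negatively curved. Since negative curvature makes the trapped set hyperbolic, Theorem \ref{main} contains their result. The range $k>1$ cannot be enlarged, because $I_0f$ diverges if $f=\rho$ near infinity.

For $n\geq3$ we deduce Theorem \ref{main} from a statement which assumes nothing about the compact part of $M$. Consider the condition
\begin{equation}\label{C}
\text{no geodesic segment of $(Y,h_0)$ of length less than $\pi$ has conjugate points.}
\end{equation}
It holds if $g$ has no conjugate points (Lemma \ref{link}), and also if the sectional curvature of the link satisfies $\sec_{h_0}\leq1$.

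\begin{theorem}\label{support}
Let $(M,g)$ be asymptotically conic of dimension $n\geq3$. Assume one of the following:\\
a) $m\leq1$, $k>1$ and \eqref{C} holds;\\
b) $m$ is arbitrary, $k>1$ and $\sec_{h_0}\leq1$;\\
c) $m$ is arbitrary, \eqref{C} holds and $k\geq k_0$, where $k_0>1$ is a constant depending on $g$ and $m$.\\
Let $f$ be a smooth symmetric $m$-tensor with $|f|_g=\mc{O}(\rho^k)$, such that $I_mf(\gamma)=0$ for all geodesics $\gamma$ avoiding some compact set. Then, outside a compact set, $f=Da$ with $a$ smooth and $|a|_g=\mc{O}(\rho^{k-1})$.
\end{theorem}

The constants $\pi$ in a) and $1$ in b) are sharp: if the link is a round sphere of any radius less than $1$, then for every $m$ the conclusion can fail with some $k>1$ (Subsection \ref{examples}). The function ${\rm Re}\,z^{-2}$ shows that it also fails for $n=2$.

\begin{corollary}\label{reduction}
Under the assumptions of Theorem \ref{support}, suppose that each compactly supported smooth tensor in $\ker I_m$ equals $Da$ for a compactly supported smooth $a$. Then each smooth $f\in\ker I_m$ with $|f|_g=\mc{O}(\rho^k)$ equals $Da$ for a smooth $a$ with $|a|_g=\mc{O}(\rho^{k-1})$.
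\end{corollary}

If $g$ is non-trapping without conjugate points, the hypothesis of the corollary is an instance of solenoidal injectivity on simple manifolds, which the recent preprint \cite{TT} reduces to two local theorems. Granting that injectivity statement, for such $g$ and $n\geq3$ the curvature assumption in iii) can be weakened to $\sec_{h_0}\leq1$, and dropped if $k\geq k_0$. None of our proofs uses \cite{TT}. For $m\geq2$ we leave two cases open: links which satisfy \eqref{C} but not $\sec_{h_0}\leq1$, when $1<k<k_0$, and surfaces with some positive curvature.

Let us mention other earlier work. Lehtonen, Railo and Salo \cite{LRS} treated Cartan--Hadamard manifolds with decaying curvature, again for $k>n/2+1$. Vasy and Zachos \cite{VZ} proved injectivity near infinity for functions, and Jia and Vasy \cite{JV} for $m=1,2$. They only exclude conjugate points of the link up to distance $\pi/2$, but they require exponential-type decay. For functions in $\rho^2C^\infty(\overline M)$ and some classes of links, \cite{GLT} recovers the Taylor series at infinity by an argument of Joshi and S\'a Barreto \cite{JS}. Case b) covers all asymptotically Euclidean manifolds of dimension $n\geq3$, with or without conjugate points.

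Our substitute for affine planes is the bundle of orthonormal pairs $(v,w)$ over the exact cone. The function $\Lambda=|r\pl_r\wedge v\wedge w|$, which in $\R^n$ is the distance from a plane to the origin, is invariant under parallel transport along both $v$ and $w$, whatever the link. Its level sets have quadratic volume growth, so energy identities localized to them converge for $k>1$. The identities are those of Pestov and of Guillemin--Kazhdan \cite{GK}; unweighted Pestov identities on frame bundles appear in \cite{Eg,CLMS}. The main point is that the curvature term keeps its sign after localization, which comes down to a property of Blaschke factors. We pass from the cone to $M$ by a compactness argument with the weights $r^\tau$. The anisotropic scaling and the parabolic model used for large $\tau$ come from Uhlmann--Vasy \cite{UV} and Vasy \cite{Va}.

\section{Geometric Preliminaries}

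\subsection{The limiting cone}
Let $\mc{C}=(0,\infty)\times Y$ with the metric $g_0=dr^2+r^2h_0$. If $\lambda_R(r,y)=(Rr,y)$, then $R^{-2}\lambda_R^*g\to g_0$ smoothly on compact subsets of $\mc{C}$ as $R\to\infty$. We use the following standard facts. The field $\xx=r\pl_r$ satisfies $\nabla\xx={\rm Id}$ on $\mc{C}$. The curvature tensor $\Rm$ of $g_0$ vanishes when one of its arguments is $\pl_r$, and planes tangent to $Y$ have curvature $r^{-2}(\sec_{h_0}-1)$. A non-radial geodesic has the form $(L/\sin s,y(s))$, $0<s<\pi$, where $y$ is a unit speed geodesic of $h_0$. It has conjugate points if and only if $y|_{(0,\pi)}$ has.

\begin{lemma}\label{link}
If $g$ has no conjugate points, then \eqref{C} holds. If $\sec_g\leq0$, then $\sec_{h_0}\leq1$.
\end{lemma}
\begin{proof}
If \eqref{C} fails, the index form of some compact geodesic segment of $\mc{C}$ takes a negative value. This persists for $R^{-2}\lambda_R^*g$ with $R$ large. The second claim follows from the convergence of the curvature tensors.
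\end{proof}

\subsection{Geodesics escaping to infinity}\label{escape}
Let $\gamma$ be the geodesic with initial data $(x,v)$, where $x=(r,y)$ lies in the collar and $v=\ell\,r\pl_r+\omega$ with $\omega\in T_yY$. Put $\rho_0=\rho(x)$ and $\Phi=\rho(\gamma)/\rho_0$, and let $\bar\gamma(\sigma)$ be $\gamma$ reparametrized by $d\sigma=\Phi^2dt$. With $h=h_\rho$ and $\rho=\rho_0\Phi$, the geodesic equations become
\begin{equation}\label{ode}
\ddot\Phi=-\Phi\,\big(h-\tfrac\rho2\pl_\rho h\big)(\dot y,\dot y),\qquad
\ddot y^i+\Gamma^i_{jl}(h)\dot y^j\dot y^l=-\rho_0\dot\Phi\,(h^{-1}\pl_\rho h\,\dot y)^i .
\end{equation}
These are the geodesic equations of a connection which is smooth up to $\Phi=0$ and depends smoothly on $\rho_0\geq0$. For $\rho_0=0$ we get the cone, and
\begin{equation}\label{conegeod}
\Phi(\sigma)=\cos(c\sigma)-\ell\,\frac{\sin(c\sigma)}{c},\qquad y(\sigma)=\exp_y(\sigma\omega),\qquad c=|\omega|_{h_0}.
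\end{equation}
Call $v\neq0$ \emph{admissible} if $\ell\geq-|\omega|_{h_0}$. In that case the function $\Phi$ in \eqref{conegeod} has a first positive zero $\sigma_+$, which is simple, and $c\sigma_+\leq3\pi/4$ and $\Phi\leq\sqrt2$ on $[0,\sigma_+]$. By compactness there is $R_0$ such that, for $r(x)\geq R_0$, the same holds for \eqref{ode} with the bounds $4\pi/5$ and $3/2$. Moreover $\sigma_+$ is smooth in $(\rho_0,y,\ell,\omega)$, and $\Phi$ decreases if $\ell\geq0$.

For such $(x,v)$ and $|f|_g=\mc{O}(r^{-k})$ with $k>1$, define
\begin{equation}\label{uf}
u_f(x,v)=-\int_0^\infty f(\gamma,\dot\gamma)\,dt=-\int_0^{\sigma_+}\Phi^{2m-2}f(\bar\gamma,\dot{\bar\gamma})\,d\sigma .
\end{equation}
Then $u_f$ is positively homogeneous of degree $m-1$ in $v$, and $Xu_f=f$. If $|a|_g\to0$, then $u_{Da}=a$ as an improper integral. If $v$ and $-v$ are both admissible, then
\begin{equation}\label{parity}
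I_mf(\gamma)=0\iff u_f(x,-v)=(-1)^{m-1}u_f(x,v).
\end{equation}
All this applies on $\mc{C}$ as well, for every $r>0$. Let $\hat v$ denote the components of $v$ in the frame $\pl_r,r^{-1}\pl_{y_i}$.

\begin{lemma}\label{symbol}
If $f$ is conormal of order $k>1$, then $u_f$ is smooth and, on admissible unit vectors,
\begin{equation}\label{ubound}
(r\pl_r)^j\pl_y^\alpha\pl_{\hat v}^\beta u_f=\mc{O}(r^{1-k})\quad\text{for all }j,\alpha,\beta.
\end{equation}
If $f\in\rho^kC^\infty(\overline M;S^m({}^{\rm sc}T^*\overline M))$, then $\rho^{1-k}u_f$ is smooth in $(\rho,y,\hat v)$ down to $\rho=0$.
\end{lemma}
\begin{proof}
Use homogeneity to normalize $\ell^2+|\omega|_{h_0}^2=1$, and substitute $\sigma=(1-\theta)\sigma_+$. Then $\Phi$ is $\theta$ times a smooth positive function. On unit vectors, $u_f$ is therefore a sum of terms $\rho_0^{-1}\int_0^1\theta^{-2}b\,f_J(\rho_0\theta b',y')\,d\theta$. Here $f_J$ is a component of $f$ in the frame $dr,r\,dy_i$, and $b$, $b'>0$, $y'$ are smooth in $(\rho_0,y,\hat v,\theta)$. Both claims follow by differentiating under the integral, since $\theta^{k-2}$ is integrable.
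\end{proof}

\subsection{The bundle of two-frames}
For a Riemannian manifold $\mc{M}$, let $F\mc{M}$ be the bundle of orthonormal pairs $(x,v,w)$. Let $X_1,X_2$ be the horizontal lifts of $v,w$, and let $V$ generate the rotations $(v,w)\mapsto(v\cos t+w\sin t,\,w\cos t-v\sin t)$. These fields preserve the natural measure, and
\begin{equation}\label{structure}
[V,X_1]=X_2,\qquad[V,X_2]=-X_1,\qquad W:=[X_1,X_2]\text{ is vertical},\qquad[V,W]=0;
\end{equation}
see for instance \cite{CLMS}. Let $u\in C^\infty(S\mc{M})$ have vertical gradient $Z=\nabla^vu$, and put $U(x,v,w)=u(x,v)$. The commutator formulas of \cite[Section 2]{PSU} give
\begin{equation}\label{lift}
X_1U=Xu,\quad VU=\cjg Z,w\cjd,\quad X_1VU=\cjg XZ,w\cjd,\quad WU=\cjg Z,\Rm(w,v)v\cjd .
\end{equation}
Write $U=\sum_NU_N$ with $VU_N=iNU_N$. The order $m$ being fixed, set
\[
\Pi_\pm U=\sum_{\pm N\geq m+1}U_N,\qquad\mc{H}=i(\Pi_+-\Pi_-).
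\]

\begin{lemma}\label{poly}
If $u(x,-v)=(-1)^{m-1}u(x,v)$ and $\Pi_+U=0$, then $u$ is a symmetric $(m-1)$-tensor.
\end{lemma}
\begin{proof}
The smooth functions on the sphere $S_x\mc{M}$ with $\Pi_+U=0$ form a closed $O(n)$-invariant space. If one of them had a non-zero spherical harmonic component of degree $l\geq m+1$, this space would contain all harmonics of degree $l$. But it does not contain $(v_1+iv_2)^l$. Hence only the degrees $m-1,m-3,\dots$ occur in $u$.
\end{proof}

\section{X-ray transform on the exact cone}

In this section tensors are taken real, without loss of generality. We shall prove:

\begin{theorem}\label{cone}
Let $n\geq3$ and assume a) or b) of Theorem \ref{support}. Let $f$ be a smooth symmetric $m$-tensor on $\mc{C}$, conormal of order $k>1$, whose integrals along all non-radial geodesics vanish. Then $u_f$ is a symmetric $(m-1)$-tensor.
\end{theorem}

\subsection{Weighted Pestov identities}
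Let $\mc{M}$ be either $\mc{C}$ or an asymptotically conic surface. Let $u\in C^\infty(S\mc{M})$ be real, obey the bounds \eqref{ubound} in all directions for large $r$, and satisfy
\begin{equation}\label{transport}
Xu=f,\qquad u(x,-v)=(-1)^{m-1}u(x,v).
\end{equation}
Let $\mu\geq0$ be a smooth function on $F\mc{M}$, vanishing for small $r$ if $\mc{M}=\mc{C}$, with
\begin{equation}\label{weight}
X_1\mu=X_2\mu=V\mu=0,\qquad\int_{\{r\leq R\}}\mu=\mc{O}(R^2).
\end{equation}

\begin{proposition}\label{pestov}
The following identities hold in $L^2(F\mc{M},\mu)$:
\begin{align}
\|X_1VU\|^2-\cjg WU,VU\cjd&=\|VX_1U\|^2-\|X_1U\|^2,\label{id1}\\
4\|X_1\Pi_+U\|^2&=\cjg WU,\mc{H}U\cjd.\label{id2}
\end{align}
If $m\leq1$, the right side of \eqref{id1} is non-positive.
\end{proposition}
\begin{proof}
By \eqref{weight}, the fields $X_1,X_2,V,W$ are formally skew-adjoint. The operators $\eta_\pm=\frac12(X_1\mp iX_2)$ shift the Fourier mode by $\pm1$, and $\eta_+^*=-\eta_-$. From \eqref{structure},
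\[
[X_1V,VX_1]=VW-X_1^2,\qquad[\eta_+,\eta_-]=\tfrac i2W .
\]
For compactly supported $U$ the first relation gives \eqref{id1}, and the second gives, with $U^+=\Pi_+U$,
\begin{equation}\label{gk}
\|\eta_+U^+\|^2-\|\eta_-U^+\|^2=\tfrac i2\cjg WU^+,U^+\cjd .
\end{equation}
In general we apply these to $\chi(r/R)U$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. This cutoff commutes with $V$, $W$ and $\Pi_+$. By \eqref{ubound}, and since the curvature is $\mc{O}(r^{-2})$, all integrands are $\mc{O}(r^{-2k})$, including the terms where the cutoff is differentiated. As $k>1$, \eqref{weight} shows that $r^{-2k}\mu$ is integrable at infinity, so we may let $R\to\infty$.

By \eqref{transport}, $U$ has only modes $N\equiv m+1$ mod $2$, and $X_1U=(\eta_++\eta_-)U$ has only modes $|N|\leq m$. This proves the last claim, and gives $X_1U^+=\eta_-U_{m+1}$. Thus $-\eta_+U^+$ is $\eta_-U^+$ with its lowest mode $X_1U^+$ removed, and the left side of \eqref{gk} equals $-\|X_1U^+\|^2$. Since $U$ is real and $W$ preserves the modes, $\cjg WU,\mc{H}U\cjd=-2i\cjg WU^+,U^+\cjd$. This gives \eqref{id2}.
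\end{proof}

On $F\mc{C}$, with $n\geq3$, define
\[
\Lambda=|\xx\wedge v\wedge w|,\qquad\mu=\mu_0(\Lambda),\qquad0\leq\mu_0\in C_c^\infty((0,\infty)).
\]
Along the flow of $X_1$ or $X_2$, the vectors $v,w$ are parallel and the covariant derivative of $\xx$ is $v$ or $w$. Hence $X_1\Lambda=X_2\Lambda=0$. Clearly $V\Lambda=0$ and $\Lambda\leq r$. The quotient $\Lambda/r$ is the length of the projection of $\pl_r$ to $\{v,w\}^\perp$, a space of dimension $n-2$. So the support of $\mu$ meets each fiber in a set of measure $\mc{O}(r^{2-n})$, and \eqref{weight} holds.

\subsection{Sign of the curvature term}

\begin{proposition}\label{sign}
If $\sec_{h_0}\leq1$, then $\cjg WU,\mc{H}U\cjd\leq0$ for every weight $\mu=\mu_0(\Lambda)$ as above.
\end{proposition}
\begin{proof}
Fix $x\in\mc{C}$ and write $T_x\mc{C}=\R e_0\oplus E$ with $e_0=\pl_r$ and $d=\dim E\geq2$. Almost every pair $(v,w)$ is of the form $(v(t),v'(t))$, where
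\[
v(t)=\cos t\,(\cos\alpha\,e_0+\sin\alpha\,e_1)+\sin t\,e_2,\qquad0<\alpha<\pi/2,
\]
and $e=(e_1,e_2)$ is an orthonormal pair in $E$. Here $\Lambda=r\sin\alpha$. By invariance, the weighted measure on the fiber is the product of $dt$, the invariant measure $de$ and a positive measure in $\alpha$. Also $\Rm(w,v)=\sin\alpha\,\Rm(e_2,e_1)$. By \eqref{lift}, it suffices to prove for fixed $\alpha$ that
\[
J(\Rm,u):=\int\!\!\int_0^{2\pi}\big\cjg\nabla^vu(v(t)),\Rm(e_2,e_1)v(t)\big\cjd\;\mc{H}[u\circ v](t)\,dt\,de\leq0 .
\]
Here $\Rm$ is a curvature tensor on $E$ with non-positive sectional curvature, and $\Rm(e_2,e_1)e_0=0$. We regard $u$ as a function of $z=\cjg v,e_0\cjd$ and of the direction $\omega\in\mathbb{S}^{d-1}$ of the $E$-component of $v$. Along $v(t)$ we have $z=\cos\alpha\cos t$ and $\omega=\cos\psi\,e_1+\sin\psi\,e_2$, where $\psi(t)=\arg(\sin\alpha\cos t+i\sin t)$.

\emph{Step 1: $J(\Rm^1,u)\geq0$, where $\Rm^1$ is the tensor of constant curvature $1$ on $E$.}
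The endomorphism $\Rm^1(e_2,e_1)$ generates the rotation $\pl_\psi$. In the plane of $e_1,e_2$, expand $u=\sum_jb_j(z)e^{ij\psi}$, and put $p_j(t)=b_j(z(t))e^{ij\psi(t)}$. Averaging over the rotations of $e$ within this plane removes the cross terms, and the integral in $t$ becomes
\[
\sum_jj\big(\|\Pi_+p_j\|^2-\|\Pi_-p_j\|^2\big),
\]
with norms in $L^2(0,2\pi)$. Let $\check p_j(t)=p_j(-t)$. Since $z$ is even and $\psi$ is odd, $p_j=B^j\check p_j$, where
\[
B=e^{2i\psi}=\frac{e^{2it}-\beta}{1-\beta e^{2it}},\qquad\beta=\frac{1-\sin\alpha}{1+\sin\alpha}\in(0,1).
\]
This is a Blaschke factor: $|B|=1$ and $B$ has no negative Fourier modes. For $j\geq0$ we get $(1-\Pi_+)p_j=(1-\Pi_+)B^j(1-\Pi_+)\check p_j$, hence $\|(1-\Pi_+)p_j\|\leq\|(1-\Pi_+)\check p_j\|$. As $\|p_j\|=\|\check p_j\|$, it follows that $\|\Pi_+p_j\|\geq\|\Pi_+\check p_j\|=\|\Pi_-p_j\|$. For $j<0$ the roles of $p_j$ and $\check p_j$ are exchanged. So every term of the sum is non-negative.

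\emph{Step 2: reduction to $\Rm^1$.}
Let $\Omega_l$ be the space of real spherical harmonics of degree $l$ on $\mathbb{S}^{d-1}$. Define a symmetric operator $\mc{K}\leq0$ by
\[
\cjg\mc{K}\phi,\phi'\cjd=\int_{\mathbb{S}^{d-1}}\cjg\Rm(\nabla\phi,\omega)\omega,\nabla\phi'\cjd\,d\omega .
\]
The integrand is a constant bilinear form in $\omega\wedge\nabla\phi$ and $\omega\wedge\nabla\phi'$. Thus $\mc{K}$ is a quadratic polynomial in the infinitesimal rotations, and it preserves each $\Omega_l$; this localization is also used in \cite{PS}. Choose an orthonormal basis $\phi_i\in\Omega_{l_i}$ of $L^2(\mathbb{S}^{d-1})$ with $\mc{K}\phi_i=\kappa_i\phi_i$. Then $\kappa_i\leq0$, and $\kappa_i=0$ if $l_i=0$.

There are functions $c_l$ such that, for $\phi'\in\Omega_l$,
\[
\int_{\mathbb{S}^{d-1}\cap\omega^\perp}\phi'(\cos\theta\,\omega+\sin\theta\,e_2)\,e_2\,de_2=c_l(\theta)\nabla\phi'(\omega).
\]
Indeed, both the integral and $\nabla\phi'(\omega)$ define $O(\omega^\perp)$-equivariant maps $\Omega_l\to\omega^\perp$. The representation $\omega^\perp$ occurs once in $\Omega_l$ if $l\geq1$, and not at all if $l=0$. Rotating $e$ by the angle $\psi$ changes neither $de$ nor $\Rm(e_2,e_1)$. So, writing $\omega_\psi=\cos\psi\,e_1+\sin\psi\,e_2$, we obtain
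\[
\int\cjg\nabla\phi(\omega_\psi),\Rm(e_2,e_1)\omega_\psi\cjd\,\phi'(\omega_{\psi'})\,de=c_l(\psi'-\psi)\,\cjg\mc{K}\phi,\phi'\cjd .
\]
Expand $u=\sum_iu_i(z)\phi_i(\omega)$; the series converges smoothly for $|z|\leq\cos\alpha$. Use the last formula with $\psi=\psi(t)$ and $\psi'=\psi(t')$, apply $\mc{H}$ in $t'$, and integrate over $t'=t$. This gives
\[
J(\Rm,u)=\sum_i\kappa_i\,J_{l_i}(u_i),
\]
where the quadratic forms $J_l$ do not depend on $\Rm$. For $\Rm^1$ the operator $\mc{K}$ is the non-negative Laplacian, so $J(\Rm^1,u_i\phi_i)=l_i(l_i+d-2)J_{l_i}(u_i)$. By Step 1, $J_{l_i}(u_i)\geq0$ when $l_i\geq1$. Hence $J(\Rm,u)\leq0$.
\end{proof}

\subsection{Injectivity on the cone}

\begin{proof}[Proof of Theorem \ref{cone}]
By \eqref{parity} and Lemma \ref{symbol}, $u_f$ extends by parity to a smooth function $u$ on $S\mc{C}$ satisfying \eqref{ubound} and \eqref{transport}.

In case b), \eqref{id2} and Proposition \ref{sign} give $X_1\Pi_+U=0$ on $\{\Lambda>0\}$, since $\mu_0$ is arbitrary. The orbits of $X_1$ in this set go to infinity, where $\Pi_+U\to0$. So $\Pi_+U=0$ on a dense set, and Lemma \ref{poly} applies.

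In case a), the left side of \eqref{id1} is non-positive. For non-radial $v$, write $\xx-\cjg\xx,v\cjd v=Le$ with $L>0$ and $|e|=1$. Then $XL=0$, $Xe=0$, $\Rm(e,v)v=0$ and $\Lambda^2=L^2(1-\cjg w,e\cjd^2)$. By symmetry,
\[
\int\mu_0(\Lambda)\,w\otimes w\,dw=\mu_1(L)\,e\otimes e+\mu_2(L)\,{\rm Id}_{\{v,e\}^\perp},\qquad\mu_1,\mu_2\geq0 .
\]
Write $\nabla^vu=Z_0e+Z'$ with $Z'\perp e$. By \eqref{lift},
\[
\int_{S\mc{C}}\mu_1(L)|XZ_0|^2+\int_{S\mc{C}}\mu_2(L)\big(|XZ'|^2-\cjg\Rm(Z',v)v,Z'\cjd\big)\leq0 .
\]
The second term is an integral of index forms along non-radial geodesics, which have no conjugate points by \eqref{C}. Each index form is non-negative, since $Z'=\mc{O}(|t|^{1-k})$ and $XZ'=\mc{O}(|t|^{-k})$ allow us to cut $Z'$ off. For any given $L$ we can choose $\mu_0$ with $\mu_1(L)>0$. Hence $XZ_0=0$, and $Z_0=0$ because it decays. The field $e$ is tangent to the meridians of $S_x\mc{C}$ joining $-\pl_r$ to $\pl_r$. So $u$ is constant on each meridian, hence on each fiber. If $m=0$ it is also odd, and therefore zero.
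\end{proof}

\subsection{Examples with a kernel near infinity}\label{examples}
Let $Y$ be a round sphere of radius $\varrho<1$, let $g=g_0$ outside a compact set, and let $\phi\neq0$ be a real first spherical harmonic. The function $f_0={\rm Im}\,(\varrho\,d\phi(\omega)+i\phi)^{m+1}$ on $SY$ is a non-zero symmetric $m$-tensor. Along a unit speed geodesic it equals ${\rm Im}(ce^{i\nu s})$, with $\nu=(m+1)/\varrho$. Put $k=\nu-m>1$ and $f=r^{m-k}f_0$ for large $r$, so that $|f|_g=\mc{O}(r^{-k})$. The integral of $f$ along $(L/\sin s,y(s))$ is
\[
L^{1-k}\,{\rm Im}\Big(c\int_0^\pi\sin^{\nu-2}(s)\,e^{i\nu s}ds\Big)=0,
\]
because the integrand is the derivative of $(e^{is}\sin s)^{\nu-1}/(\nu-1)$. By \eqref{uf}, $u_f(x,\cdot)$ vanishes to order $m$ at $v=\pl_r$. If $f=Da$ near infinity with $|a|_g\to0$, then $a=u_f$ has degree $m-1$, which forces $a=0$ and $f=0$. So the conclusion of Theorem \ref{support} fails.

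\section{X-ray transform near infinity}

In this section $n\geq3$, condition \eqref{C} holds, and $k>1$ is fixed.

\subsection{Choice of gauge}
For $\tau\geq k$ we put $\eps=\tau^{-1/2}$ and
\[
g_\tau=\tau^2dr^2+\tau r^2h_0,\qquad\|f\|_{\tau,R}=\sup_{r\geq R}r^\tau|f|_{g_\tau},\qquad v_\tau(p,\omega)=\eps^2p\,r\pl_r+\eps\,\omega ,
\]
where $|p|\leq1$ and $|\omega|_{h_0}=1$. Both $\pm v_\tau$ are admissible. Fix an even function $0\leq\chi\in C_c^\infty((-1,1))$ with $\chi(0)>0$. For a homogeneous polynomial $q$ on $\R\oplus T_yY$, let
\[
A_qf(x)=\iint\chi(p)\,q(p,\omega)\,u_f(x,v_\tau(p,\omega))\,dp\,d\omega .
\]
Let $a_\tau$ be the $(m-1)$-tensor on $\{r\geq R_0\}$ such that $a_\tau(x,v_\tau)$ is the orthogonal projection of $u_f(x,v_\tau)$, in $L^2(\chi\,dp\,d\omega)$, onto the homogeneous polynomials of degree $m-1$. Set
\[
f_\tau=f-Da_\tau .
\]
On $\{r\geq2R_0\}$ we have $u_{f_\tau}=u_f-a_\tau$. Hence $A_qf_\tau=0$ there if $\deg q=m-1$, and $(f_\tau)_{\tau'}=f_{\tau'}$. By Lemma \ref{symbol}, if $f$ or one of the $f_\tau$ is conormal of order $k'>1$, then all the $f_\tau$ are.

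For $R\geq R_0$, let $\mc{N}_\tau(R)$ be the space of smooth symmetric $m$-tensors $f$ on $\{r\geq R\}$ such that
\begin{itemize}
\item $\|f\|_{\tau,R}<\infty$,
\item $I_mf(\gamma)=0$ for all geodesics $\gamma\subset\{r\geq R\}$,
\item $A_qf=0$ on $\{r\geq2R\}$ whenever $\deg q=m-1$.
\end{itemize}
By \eqref{parity}, the last equation then also holds for $\deg q=m$.

\subsection{Elliptic estimates}
Given $x_0=(r_0,y_0)$, we introduce
\[
\Psi=\frac{r_0}{r}=1-\eps^2T,\qquad y=\exp_{y_0}(\eps z),\qquad G=dT^2+\tau h_0,\qquad\til f=r_0^{-m}\Psi^{2m-2}f .
\]
Since $g_\tau=r_0^2(\Psi^{-4}dT^2+\Psi^{-2}\tau h_0)$, we have $|\til f|_G=|f|_{g_\tau}$ at $x_0$, and
\begin{equation}\label{ftilde}
|\til f|_G\leq2^m\Psi^{-2}|f|_{g_\tau}\leq2^m\Psi^{\tau-2}\,r_0^{-\tau}\|f\|_{\tau,r_0/2}\qquad\text{for }0<\Psi\leq2 .
\end{equation}
Let $B_\delta$ be the $G$-ball of radius $\delta$ centered at $x_0$. We fix $\delta>0$ small, independent of $\tau$ and $x_0$, and compute norms on such balls in the coordinates $(T,z)$.

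\begin{lemma}\label{elliptic}
i) If $f\in\mc{N}_\tau(R)$ and $r_0\geq3R$, then for every $N$
\[
\|\til f\|_{C^N(B_{\delta/2})}\leq C_N\,r_0^{-\tau}\|f\|_{\tau,r_0/2},
\]
with $C_N$ independent of $\tau\geq k$, $R$, $x_0$ and $f$.\\
ii) If $f$ is as in Theorem \ref{support}, then $a_k$ is smooth for large $r$, $|a_k|_g=\mc{O}(r^{1-k})$, and $f_k$ is conormal of order $k$.
\end{lemma}
\begin{proof}
Trivialize $TY$ near $y_0$ by an orthonormal frame. By \eqref{uf}, for $x\in B_\delta$,
\begin{equation}\label{Aq}
-r_0^{-m}\Psi(x)^{2m-2}A_qf(x)=\iiint\chi(p)\,q(p,\omega)\,\til f(\bar\gamma(s),\dot{\bar\gamma}(s))\,ds\,dp\,d\omega,
\end{equation}
where $\bar\gamma(s)$ has initial data $(x,v_\tau(p,\omega))$. This is the curve of Subsection \ref{escape} with $\ell=\eps p$ and $c=1$, evaluated at $\sigma=\eps s$. Taylor's formula and \eqref{ode} give
\begin{equation}\label{taylor}
\Phi=1-\eps^2(ps+s^2\varphi),\qquad T(\bar\gamma(s))=T(x)+\Psi(x)(ps+s^2\varphi).
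\end{equation}
Here $\varphi$ is a smooth function of $(\rho(x),y,\sigma,\ell,\omega)$, has a positive lower bound for $0\leq\sigma\leq\sigma_+$, and equals $1/2$ at $\rho(x)=\sigma=0$. For $\tau\geq4$ it follows that $\Psi(\bar\gamma(s))^{\tau-2}\leq Ce^{-s^2/C}$. For $k\leq\tau\leq4$, $s$ stays bounded and $\Phi$ has a simple zero. In both cases
\begin{equation}\label{tail}
\int(1+s)^N\,\Psi(\bar\gamma(s))^{\tau-2}\,ds\leq C_N .
\end{equation}
Using a smooth cutoff in $s$, split \eqref{Aq} as $A_q'\til f+A_q''\til f$, where $s\leq\delta$ in the first term and $s\geq\delta/2$ in the second.

\emph{The term $A''_q$.} Use $T$ together with charts of $Y$ dilated by $1/\eps$. In these coordinates, all derivatives of positive order of $(x,s,p,\omega)\mapsto\bar\gamma(s)$ are $\mc{O}((1+s)^2)$, uniformly in $\tau$ and $x_0$. For the $T$-component this is \eqref{taylor}. For the $Y$-component, a derivative in $x$, $s$ or $p$ brings a factor $\eps$, while derivatives in $\omega$ alone vanish at $\sigma=0$ and so are $\mc{O}(\eps s)$ before dilation.

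By \eqref{conegeod} and \eqref{C}, after increasing $R_0$, the Jacobian of $(\sigma,\ell,\omega)\mapsto(\Phi,y)$ is comparable to $\sigma^{n-1}$ for $0<\sigma\leq\sigma_+$. So the Jacobian of $(s,p,\omega)\mapsto\bar\gamma(s)$ is comparable to $s^{n-1}$ in the dilated coordinates. By Cramer's rule, for $s\geq\delta/2$ there are vector fields $\Theta_i$ in the variables $(s,p,\omega)$ with $(\pl_{x_i}+\Theta_i)\bar\gamma=0$, and all derivatives of their coefficients are polynomially bounded in $s$. Integrating by parts with them moves every $x$-derivative off $\til f$:
\begin{equation}\label{far}
\|A_q''\til f\|_{C^N(B_\delta)}\leq C_N\sup_{x\in B_\delta}\iiint_{s\geq\delta/2}(1+s)^{N'}|\til f(\bar\gamma(s))|_G\,ds\,dp\,d\omega,
\end{equation}
where $N'$ depends on $N$. To justify this, first cut $\til f$ off near $\Psi=0$ and then pass to the limit.

\emph{The term $A'_q$.} In normal coordinates at $x$ for the connection \eqref{ode}, $(s,p,\omega)$ are polar coordinates. The kernel of $A_q'$ is thus $s^{1-n}$ times a function which is smooth in polar coordinates, with uniform bounds. So the $A_q'$ form a bounded family of classical pseudodifferential operators of order $-1$. In the frame in which $v_\tau(p,\omega)$ has components $v=(p,\omega)$, the principal symbol at $\zeta\neq0$ does not depend on $\tau$, $x_0$ or $x$. It sends a homogeneous polynomial $P$ of degree $m$ to
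\[
\iint\chi(p)\,q(v)P(v)\Big(\pi\delta_0(\zeta\cdot v)+i\,{\rm p.v.}\frac1{\zeta\cdot v}\Big)dp\,d\omega .
\]
Suppose this vanishes for all $q$ of degrees $m$ and $m-1$. For $q=\overline P$ the principal value drops out by parity, so $P(v)=0$ whenever $\zeta\cdot v=0$ and $\chi(p)>0$. Since $n\geq3$, the hyperplane $\zeta^\perp$ contains a vector $(0,\omega)$. Hence $P$ vanishes on an open subset of $\zeta^\perp$, and $P=(\zeta\cdot v)Q$ with $Q$ of degree $m-1$. Taking $q=\overline Q$ gives $Q=0$. So the system $(A_q')$, with $q$ running through bases in degrees $m$ and $m-1$, is uniformly elliptic. If all these $A_qf$ vanish on $B_\delta$, elliptic regularity and Sobolev embedding give
\begin{equation}\label{ell}
\|\til f\|_{C^N(B_{\delta/2})}\leq C_N\Big(\sum_q\|A_q''\til f\|_{C^{N+n+1}(B_\delta)}+\|\til f\|_{L^2(B_{4\delta})}\Big).
\end{equation}
Now i) follows from \eqref{ftilde}, \eqref{tail}, \eqref{far} and \eqref{ell}.

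For ii), take $\tau=k$. The components of $a_k$ are linear combinations of the $A_qf$, so \eqref{uf} gives $|a_k|_g=\mc{O}(r^{1-k})$. The operator $A_q'$ preserves smoothness and maps $L^2$ to $H^1$. Together with \eqref{far}, this shows that $a_k$ is smooth and that the root mean square of $|f_k|_g$ over $\{R\leq r\leq2R\}$ is $\mc{O}(R^{-k})$. For $f_k$, a change of variables bounds the integral in \eqref{far} by
\[
C\int_{0<\Psi\leq2}\Psi^{-2}|f_k|_g\,d\Psi\,dy=\mc{O}(r_0^{-k}).
\]
So the integrals $A_qf_k$ converge absolutely. For large $r$ they vanish in both degrees, because $u_{f_k}=u_f-a_k$. Then \eqref{ell} shows that $f_k$ is conormal of order $k$.
\end{proof}

\subsection{Improvement of the decay}

\begin{proposition}\label{gain}
In each of the cases a), b), c) of Theorem \ref{support} there is $C_0>1$ such that
\[
\|f\|_{\tau,C_0R}\leq\tfrac12\|f\|_{\tau,R}\qquad\text{for all }\tau\geq k,\ R\geq R_0,\ f\in\mc{N}_\tau(R).
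\]
\end{proposition}
\begin{proof}
Otherwise there are $\tau_j$, $R_j$, tensors $f^j\in\mc{N}_{\tau_j}(R_j)$ and points $x_j=(r_j,y_j)$ with
\[
r_j\geq jR_j,\qquad\|f^j\|_{\tau_j,R_j}=r_j^{\tau_j},\qquad|f^j(x_j)|_{g_{\tau_j}}>1/2 .
\]
In case c), if no $k_0$ works, we can also require $\tau_j\geq j$. Passing to subsequences, there are two possibilities.

\emph{Case 1: $\tau_j\to\tau<\infty$.} Here a) or b) holds. By Lemma \ref{elliptic} i), a subsequence of $r_j^{-m}\lambda_{r_j}^*f^j$ converges smoothly on compact subsets of $\mc{C}$ to a tensor $F\neq0$, conormal of order $\tau>1$. The solutions of \eqref{ode} depend smoothly on $\rho_0$, and the integrands in \eqref{uf} are $\mc{O}(\Phi^{k-2})$ uniformly. So the rescaled $u_{f^j}$ converge to $u_F$ on admissible vectors. By \eqref{parity}, used at the point of a geodesic where $r$ is minimal, $F$ integrates to zero along all non-radial geodesics. Also $A_qF=0$ for $\deg q=m-1$. By Theorem \ref{cone}, $u_F$ is an $(m-1)$-tensor, so these equations force $u_F=0$. Then $F=Xu_F=0$, a contradiction.

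\emph{Case 2: $\tau_j\to\infty$.} Use the coordinates $(T,z)$ centered at $x_j$. Apply Lemma \ref{elliptic} i) at the points within bounded $G$-distance of $x_j$. A subsequence of the $\til{f^j}$ then converges smoothly on compact subsets of $\R^n$ to a tensor $F\neq0$, and $|F|\leq Ce^{-T}$ by \eqref{ftilde}. By \eqref{taylor}, the curves $\bar\gamma$ converge to the parabolas
\[
s\mapsto(T+ps+s^2/2,\;z+s\omega).
\]
The Gaussian bound preceding \eqref{tail} lets us pass to the limit in the integrals. Thus $F$ integrates to zero over the complete parabolas with $p=0$, and the right side of \eqref{Aq}, formed with $F$ and the parabolas, vanishes for $\deg q=m-1$.

These are convolution equations for the bounded tensor $e^TF$, with smooth multipliers. Put
\[
E=\exp\big((i\xi-1)(ps+s^2/2)+is\,\eta\cdot\omega\big).
\]
At the frequency $(\xi,\eta)$, the multipliers send a homogeneous polynomial $P$ of degree $m$ to
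\begin{equation}\label{multipliers}
\int_\R E|_{p=0}\,P(s,\omega)\,ds\qquad\text{and}\qquad\iint\chi(p)q(p,\omega)\int_0^\infty E\,P(p+s,\omega)\,ds\,dp\,d\omega .
\end{equation}
Suppose these vanish for all unit $\omega$ and all $q$ of degree $m-1$. Since $i\xi-1\neq0$, descending induction on the degree in $p$ gives
\[
P(p,\omega)=\big(|\omega|^2\pl_p+(i\xi-1)p+i\eta\cdot\omega\big)Q(p,\omega)+P_0(\omega),
\]
with $Q$ homogeneous of degree $m-1$. For $|\omega|=1$ this means $E\,P(p+s,\omega)=\pl_s\big(E\,Q(p+s,\omega)\big)+E\,P_0(\omega)$. The first expression in \eqref{multipliers} is therefore $P_0(\omega)$ times a non-zero Gaussian integral, so $P_0=0$. The second is then $-\iint\chi qQ$, so $Q=0$ and $P=0$. Hence, near each frequency, finitely many of the multipliers form a matrix with a smooth left inverse. The Fourier transform of $e^TF$ must vanish, which is again a contradiction.
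\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
By Lemma \ref{elliptic} ii), after replacing $f$ by $f_k$ near infinity we may assume that $f$ is conormal of order $k$. Fix $R\geq R_0$ such that $I_mf$ vanishes on the geodesics in $\{r\geq R\}$, and put $\theta=\log2/\log C_0$.

If $f_\tau$ is conormal of order $\tau$, then $f_\tau\in\mc{N}_\tau(R')$ for all $R'\geq R$. Iterating Proposition \ref{gain} gives $\|f_\tau\|_{\tau,R'}=\mc{O}(R'^{-\theta})$. By Lemma \ref{elliptic} i), $f_\tau$ is conormal of order $\tau+\theta$, and hence so is $f_{\tau+\theta}$. Starting from $\tau=k$, we find that all the $f_\tau$ are conormal of every order.

By Proposition \ref{gain}, the finite supremum $\|f_\tau\|_{\tau,R}$ equals the supremum over the compact set $\{R\leq r\leq C_0R\}$. There $a_\tau$ is $\mc{O}(\tau^m)$ in $C^1$, by its definition and the smoothness of $u_f$. The norms $|\cdot|_g$ and $|\cdot|_{g_\tau}$ are comparable up to a power of $\tau$. So there is $C$ with
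\[
|f_\tau|_g\leq C\tau^C(C_0R/r)^\tau\qquad\text{for all }\tau\geq k,\ r\geq R .
\]
If $r(x)\geq2C_0R$ and $dr(v)\geq0$, then $r$ increases along the forward geodesic. Hence
\[
u_f(x,v)-a_\tau(x,v)=u_{f_\tau}(x,v)\longrightarrow0\qquad\text{as }\tau\to\infty .
\]
On this half-space, $u_f(x,\cdot)$ is a pointwise limit of homogeneous polynomials of degree $m-1$, so it is such a polynomial $a(x,\cdot)$. By Lemma \ref{symbol}, $a$ is smooth and $|a|_g=\mc{O}(r^{1-k})$. Finally $Xu_f=f$ gives $Da=f$.
\end{proof}

\section{Injectivity of X-ray transforms}

\begin{proof}[Proof of Corollary \ref{reduction}]
Let $a$ be given by Theorem \ref{support}, and let $\chi_1$ be a cutoff supported where $a$ is defined and equal to $1$ near infinity. Then $f-D(\chi_1a)$ has compact support and lies in $\ker I_m$.
\end{proof}

We need the following known results. Let $M'$ be a compact manifold with strictly convex boundary, no conjugate points, and empty or hyperbolic trapped set.
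\begin{enumerate}
\item If $F\in C^\infty(SM')$ integrates to zero along all geodesics with endpoints on $\pl M'$, then $F=Xu$ for some $u\in C^\infty(SM')$ vanishing on $\pl SM'$.
\item If moreover $F$ is a symmetric $m$-tensor, and either $m\leq1$ or the curvature is non-positive, then $u$ is a symmetric $(m-1)$-tensor.
\end{enumerate}
Without trapping these are classical results of Mukhometov, Anikonov--Romanov and Pestov--Sharafutdinov; see \cite{Sh,PSU}. The general case is due to Guillarmou \cite{Gu}; if $M'$ is not orientable, pass to the double cover. We apply them to $M'=M\setminus\{r>R\}$ with $R$ large, for $F$ supported in the interior. Near $\pl M'$ each geodesic reaches the boundary in one direction without meeting the support of $F$. So $u$ vanishes there and extends by zero to $SM$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\geq3$. By Lemma \ref{link}, case a) of Theorem \ref{support} applies to i) and ii), and case b) applies to iii). The conclusion follows from Corollary \ref{reduction} and statement (2).

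Let $n=2$, with $f$ real. Near infinity, extend $u_f$ by parity to a smooth function $u^0$ of all directions. With $\chi_1$ as above, $f-X(\chi_1u^0)$ has compact support and vanishing integrals. By (1), there is $u\in C^\infty(SM)$ with $Xu=f$ and $u=u^0$ near infinity. Almost every geodesic escapes in both directions \cite[Section 2]{Gu}, and on these $u=-\int_0^\infty f\,dt=\int_{-\infty}^0f\,dt$. Thus $u$ satisfies \eqref{transport}, and Proposition \ref{pestov} applies with $\mu=1$. On a surface $W=KV$, where the Gauss curvature $K$ is $\mc{O}(r^{-4})$ by \cite[Section 2.2]{GLT}.

If $K\leq0$, the right side of \eqref{id2} is $\sum_{|N|>m}|N|\cjg KU_N,U_N\cjd\leq0$. So $\Pi_+U$ is constant along geodesics. It decays, so it vanishes, and Lemma \ref{poly} gives iii).

If $m\leq1$, then \eqref{id1} gives $\int_{SM}(|XZ|^2-K|Z|^2)\leq0$ for $Z=\nabla^vu$. Along each geodesic escaping in both directions, the index form is non-negative on $Z$ and on its compactly supported perturbations. Hence, along almost every geodesic, $Z$ minimizes the index form and is a Jacobi field. Since $Z$ and $XZ$ tend to zero, in a parallel frame
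\[
Z(t)=-\int_t^\infty(s-t)K(s)Z(s)\,ds .
\]
As $K(s)=\mc{O}(s^{-4})$, this forces $Z(t)=0$ for large $t$, and hence for all $t$. So $u$ is a function on $M$, and it is zero by parity if $m=0$.

In all cases $a=u_{Da}=u_f$ on admissible vectors, so the last statement of the theorem follows from Lemma \ref{symbol}.
\end{proof}

\end{document}
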